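# The Size of ε-approximations of Terrains for Every Semialgebraic Family of Ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a distribution on $\mathbb R^d$, and let $\mathcal A$ be a semialgebraic family of ranges. A point set $P$ is an $\varepsilon$-approximation if
$$\sup_{R\in\mathcal A}\left|\frac{|R\cap P|}{|P|}-\mu(R)\right|\le\varepsilon .$$
For every such family we determine the exponent of the worst-case size of $P$ over terrains of bounded height. Unless the family is trivial, the size is $(1/\varepsilon)^{2k/(k+1)+o(1)}$, where $k-1$ is the dimension of the set of normals to range boundaries at a generic point. The integer $k$ can be much smaller than both $d$ and the number of parameters of a range, which govern the previous general bounds. Size $O(\frac1\varepsilon\operatorname{polylog}\frac1\varepsilon)$ is attainable exactly when $k\le1$, and every other family needs $(1/\varepsilon)^{4/3-o(1)}$ points. We give applications to space-time cones, lines in space, and collections of curves.

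## 1 Introduction

A terrain or a distribution is often replaced by a point set, so that integrals over query regions become counts. The number of points needed depends strongly on the shape of the regions. Rectangles need about $1/\varepsilon$ points for error $\varepsilon$, while halfplanes need $1/\varepsilon^{4/3}$. Phillips [20] asked which range spaces have $\varepsilon$-approximations of size $O(\frac1\varepsilon\operatorname{polylog}\frac1\varepsilon)$, and he constructed them for terrains and polytopes with fixed facet directions. This paper gives a necessary and sufficient condition for terrains and semialgebraic ranges. It also finds the correct exponent whenever the condition fails.

***ε-approximations.*** A *semialgebraic family* $\mathcal A=\{R_y\}$ consists of the fibers of one semialgebraic subset of $\mathbb R^d\times\mathbb R^p$. Throughout, $d\ge2$ and $\mathcal A$ are fixed.

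A *terrain* has an axis-parallel box $B\subset\mathbb R^d$ as its base and a measurable height function $f:B\to[0,\infty)$. We identify it with the distribution $\mu$ of density $f/\int_Bf$. It is *$H$-bounded* if $f$ is at most $H$ times its average. No smoothness is assumed, so any measurable domain filling a $1/H$ fraction of $B$ is an example. In a *weighted* $\varepsilon$-approximation the points carry nonnegative weights that sum to one.

***Known bounds.*** A random sample of size $O(\frac1{\varepsilon^2}\log\frac1\varepsilon)$ always suffices [24]. The discrepancy bounds of Matoušek, Welzl and Wernisch [18] and Matoušek [15] reduce this to $(1/\varepsilon)^{2s/(s+1)}$, up to logarithms, where $s=\min(d,p)$. Alexander's lower bound shows that this is tight for halfspaces [2].

For boxes and for polytopes with fixed facet directions the discrepancy is polylogarithmic [19, 20]. Tomon [23] gives polylogarithmic factorization bounds for semilinear relations. For boxes the exact power of the logarithm is now known, through work of Nikolov [19], Wei [26] and Wengiel [27].

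For a single shape under translations, rotations and dilations, Fourier methods give general lower bounds [7]. Adibelli and Tomon [1] improve the dimension bound for ranges that are algebraic sets, which have measure zero in our setting. We know of no earlier classification that covers arbitrary semialgebraic families.

***Our results.*** Let $\partial R$ be the set of points all of whose neighborhoods meet both $R$ and its complement in positive measure. Define the *tangent elements*
$$\Lambda(R)=\{(x,\xi):\ \partial R\text{ is a }C^2\text{ hypersurface near }x\in\partial R,\ \xi\text{ is a unit normal at }x\},$$
and let $\Sigma(\mathcal A)=\bigcup_{R\in\mathcal A}\Lambda(R)$. The *rank* of $\mathcal A$ is
$$k=\dim\Sigma(\mathcal A)-(d-1),$$
with $k=0$ if $\Sigma(\mathcal A)$ is empty. It satisfies $k\le\min(d,p)$ and can be computed by quantifier elimination. Rank $0$ means that there are finitely many ranges up to null sets. Boxes have rank $1$, and halfspaces and balls have rank $d$. We prove the following.

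- If $k\le1$, every absolutely continuous distribution has an $\varepsilon$-approximation of size $O(\frac1\varepsilon\operatorname{polylog}\frac1\varepsilon)$ (Theorem 7).
- If $k\ge1$, then for fixed $H$ and $\eta>0$ every $H$-bounded terrain has an unweighted $\varepsilon$-approximation of size $O((1/\varepsilon)^{2k/(k+1)+\eta})$ (Theorem 10).
- If $k\ge1$, then for each small $\varepsilon$ some terrain with heights in $[1,3]$ needs $\Omega((1/\varepsilon)^{2k/(k+1)}/\log\frac1\varepsilon)$ points, even with weights (Theorem 12).

So the only exponents of nontrivial families are $1,\frac43,\frac32,\frac85,\dots$. The upper bound allows arbitrary corners, cusps and degenerations of the ranges. For $k\ge2$ it uses the bound on the density. Whether it holds for all absolutely continuous distributions remains open when $2\le k<\min(d,p)$.

***Roadmap.*** Section 2 shows that the boundaries in a family of rank $k$, and their limits, lie in envelopes of families of hypersurfaces with at most $k$ parameters. Section 3 reduces sampling to a factorization problem. Section 4 treats rank one. Section 5 proves the general upper bound and is the main part of the paper. Section 6 proves the lower bound, and Section 7 gives applications. Three technical lemmas are proved in the appendix.

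## 2 Tangent Elements and Charts

***Definable sets.*** *Definable* means definable in the o-minimal structure $\mathbb R_{\rm an,exp}$, which contains the semialgebraic sets and the analytic functions on compact cubes. We use definable choice and analytic cell decomposition, both in this structure and for semialgebraic sets [11, 12]. We also use two further theorems.

- A Hausdorff limit of compact members of a semialgebraic family is semialgebraic [14].
- The integral of a bounded globally subanalytic function over a cube is a definable function of the remaining variables [10].

The following standard consequence of o-minimality is proved in Appendix A.

**Lemma 1.** *Let $f(u,t)$ be definable on $U\times(0,1)$, with $U\subset\mathbb R^s$ open. Suppose it is bounded as $t\to0$ for each $u$. Fix $m$. Outside a closed, nowhere dense definable set, each point of $U$ has a neighborhood on which the $f(\cdot,t)$ are uniformly bounded in $C^m$ for all small $t$.*

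***The contact form.*** Let $\alpha=\xi\cdot dx$. A differential form *vanishes on* a semialgebraic set if its pullback under every semialgebraic $C^1$ map into the set is zero.

**Lemma 2.** *If a polynomial form $\omega$ vanishes on each member of a semialgebraic family, then it vanishes on their closures and on Hausdorff limits of compact members.*

*Proof.* Let $X$ be such a closure or limit. Choose members $X_t$, semialgebraically in $t$, with $\operatorname{dist}(z,X_t)\to0$ for all $z\in X$. Given a semialgebraic $C^1$ map $\phi$ into $X$, choose $\phi_t(u)\in X_t$ semialgebraically with $\phi_t(u)\to\phi(u)$. By Lemma 1 the $\phi_t$ are bounded in $C^2$ near a generic point, so they converge there in $C^1$. Hence $\phi^*\omega=\lim\phi_t^*\omega=0$ on a dense set. ∎

A closed semialgebraic set of codimension two cannot separate a ball. So $\partial R$ has dimension $d-1$ at each of its points, and it is the projection of $\overline{\Lambda(R)}$.

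**Lemma 3.** *The form $\alpha$ vanishes on $\overline{\Lambda(R)}$. If $\mathcal A$ has rank $k$, then $\alpha\wedge(d\alpha)^k$ vanishes on $\overline{\Sigma(\mathcal A)}$.*

*Proof.* The forms $\alpha$ and $d\alpha$ vanish on $\Lambda(R)$, so Lemma 2 gives the first claim.

Partition $\Sigma(\mathcal A)$ into finitely many semialgebraic manifolds $T$. Consider the points $z$ such that, for some $R$, a neighborhood of $z$ in $\Lambda(R)$ lies in a single $T$. They form a dense semialgebraic subset. At such a point, $\alpha$ and $d\alpha$ vanish on a subspace of codimension at most $k$ in the tangent space of $T$. They therefore lie in an ideal generated by at most $k$ covectors, and a product of $k+1$ elements of this ideal is zero. Now apply Lemma 2. ∎

***Charts.*** Let $U\subset\mathbb R^d$ and $Q\subset\mathbb R^r$ be closed cubes, with $0\le r\le k-1$. A *chart* is a function $h(x,q)$, analytic near $U\times Q$, such that $x\mapsto(h,\nabla_qh)$ is a submersion for each $q$.

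The chart *envelops* an analytic submanifold $M\subset\mathbb R^d$ at $x_0\in M\cap\operatorname{int}U$ if there are an analytic map $q(x)\in\operatorname{int}Q$ and an analytic function $g$ near $q(x_0)$ such that $G(x,q)=h(x,q)-g(q)$ satisfies
$$G(x,q(x))=0,\qquad\nabla_qG(x,q(x))=0\qquad\text{for }x\in M\text{ near }x_0.\tag{1}$$

**Lemma 4.** *Let $k\ge1$, and let $\alpha\wedge(d\alpha)^k$ vanish on a semialgebraic set $\Sigma\subset\mathbb R^d\times\mathbb S^{d-1}$. There is a countable set of charts, depending only on $\Sigma$, with the following property. If $\alpha$ vanishes on a semialgebraic set $\Lambda\subset\Sigma$, then the projection of $\Lambda$ to $\mathbb R^d$ is a countable union of analytic submanifolds, each enveloped at each of its points by one of the charts.*

*Proof.* Partition $\Sigma$ into finitely many semialgebraic analytic manifolds $T$. We can arrange that on each of them the projection $\pi$ to $\mathbb R^d$ has constant rank, and each $\alpha\wedge(d\alpha)^j$ vanishes everywhere or nowhere.

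Choose a semialgebraic section $z:\pi(\Lambda)\to\Lambda$. Partition $\pi(\Lambda)$ into analytic manifolds $M$, on each of which $z$ is an analytic map into a single $T$. Then $z^*\alpha=0$.

If $\pi|_T$ has rank less than $d$, it locally maps $T$ into a hypersurface $\{h=0\}$ with $\nabla h\ne0$. Countably many such charts, with $r=0$ and $g=0$, suffice.

Otherwise $\alpha\neq0$ on $T$. Let $r\le k-1$ be largest with $\alpha\wedge(d\alpha)^r\ne0$. By Pfaff's theorem [8, Ch. II], $T$ is covered by countably many open sets with analytic submersions $(t,p,q)$ to $\mathbb R\times\mathbb R^r\times\mathbb R^r$ such that
$$dt-p\cdot dq=u\,\alpha,\qquad u\neq0.$$
For each integer $\lambda$, the triple $(t+\lambda|p|^2/2,\ p,\ q+\lambda p)$ has the same properties.

Take any of these triples, and a point where $(x,q)$ is an immersion of $T$. Along the image, the covector field $u\xi\cdot dx+p\cdot dq$ restricts to $dt$. Extending $t$ linearly in the normal directions therefore gives an analytic $h(x,q)$ with $h=t$ and $\nabla_qh=p$ on the image. The map $(h,\nabla_qh,q)$ is a submersion because its restriction to the image is one. So $h$ is locally a chart. For each triple we keep countably many of these charts, enough to cover all points of immersion.

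Now subdivide $M$ into countably many analytic submanifolds, on each of which one map $(t,p,q)\circ z$ has constant rank. Near a given $x_0$, its image is a manifold $L$ on which $dt=p\cdot dq$. Thus $(dp,dq)$ maps the tangent space of $L$ injectively onto a subspace that is isotropic for $dp\wedge dq$.

The same is true of the tangent space at $z(x_0)$ of the fiber of $\pi|_T$. Isotropy holds because $\alpha$ vanishes on the fiber. For injectivity, suppose a tangent vector $(0,v)$ is killed by $dp$ and $dq$. Contracting it with $d(u\alpha)$ shows that $v\cdot dx$ is a multiple of $\xi\cdot dx$ on $T$. Since $\pi|_T$ is a submersion and $v\perp\xi$, we get $v=0$.

The map $q+\lambda p$ is injective on an isotropic subspace for all but finitely many $\lambda$. Indeed, if the matrices $\mathbf Q,\mathbf P$ describe a basis, then $(\mathbf Q+i\mathbf P)^*(\mathbf Q+i\mathbf P)=\mathbf Q^T\mathbf Q+\mathbf P^T\mathbf P$ is invertible. So some maximal minor of $\mathbf Q+\lambda\mathbf P$ is a nonzero polynomial.

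For a suitable triple, then, $(x,q)$ is an immersion of $T$ and $q$ is an immersion of $L$. The extension used above gives $g(q)$ with $g=t$ and $\nabla g=p$ on $L$. This is (1). ∎

***Degenerate tangencies.*** The critical point in (1) may be degenerate. We measure this by
$$V(x,\delta)=\delta^{-r/2}\operatorname{vol}\{q\in Q':\ |G(x,q)|\le\delta,\ |\nabla_qG(x,q)|\le\sqrt\delta\}.$$
Exponents of this kind need not be stable under perturbation [25]. We show in Appendix B that a perturbation can at most square $V$.

**Lemma 5.** *Let $G$ be analytic, with $G=0$ and $\nabla_qG=0$ at $(x_0,q_0)$. Let $c$ be the dimension of the kernel of the Hessian in $q$. Let $K$ be the cubic Taylor term on this kernel, and let $\tau$ be the dimension of the span of the second derivatives of $K$. Put*
$$\beta=\tfrac c4\ \text{ if }\tau=0,\qquad\beta=\tfrac{c-1}4+\tfrac16\ \text{ if }\tau=1,\qquad\beta=\tfrac{c-1}4\ \text{ if }\tau\ge2 .$$
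*For every small enough cube $Q'$ centered at $q_0$, we have $V(x_0,\delta)=\Omega(\delta^{-\beta})$ as $\delta\to0$. Moreover, $V(x,\delta)=O(\delta^{-2\beta})$ uniformly for $x$ near $x_0$.*

## 3 From Dictionaries to ε-approximations

A *dictionary* is a sequence $\Phi=(\varphi_i)$ of Borel functions with $\sum_i\varphi_i^2\le1$ everywhere. Expansions $1_R=\langle c,\Phi\rangle$ with $\|c\|_2$ small correspond to the $\gamma_2$ norm, which Matoušek, Nikolov and Talwar related to discrepancy [16]. We allow an $L^2$ error as well, and then halve repeatedly as in [9, 18].

From now on we assume $\mathbb R^d\in\mathcal A$, which does not change the rank. We use Banaszczyk's theorem [3] in the following form. Given finitely many vectors $w_x$ of bounded norm in a Hilbert space, and $m\ge2$ test vectors $v$, there are signs $\chi(x)$ such that $|\langle v,\sum_x\chi(x)w_x\rangle|=O(\|v\|\sqrt{\log m})$ for every test vector.

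**Lemma 6.** *Let $N\ge2$ be an integer, let $\Gamma\ge1$, and let $\Phi$ be a dictionary. Suppose each $R\in\mathcal A$ has an expansion $1_R=\langle c,\Phi\rangle+e$ with $\|c\|_2\le\Gamma$ and $N\int e^2d\mu\le\Gamma^2$. Then $\mu$ has an $O(\Gamma\log N/N)$-approximation of size $O(N)$.*

*Proof.* We may assume that $\Gamma\log N/N$ is small. Choose $n=2^LN\in[N^2,2N^2)$. By the packing lemma [13] there are $n^{O(1)}$ ranges $R_0$ such that each $R$ has $\mu(R\triangle R_0)\le1/n$ for one of them.

Draw a sample $X_0$ of $n$ points. Note that $|e|\le2\Gamma$. By the additive and relative VC inequalities [24, 6] and the Chernoff bound, with positive probability:

- $X_0$ is an $O(\sqrt{\log n/n})$-approximation;
- each of the sets $R\triangle R_0$ above contains $O(\log n)$ sample points;
- each $R_0$ has $\sum_{X_0}e^2=O(\Gamma^22^L)$.

Give $R$ the coefficient vector of its $R_0$, and redefine $e$ accordingly. Then each of the $n^{O(1)}$ traces of ranges on $X_0$ has an expansion with $|e|\le2\Gamma$ and $\sum_{X_0}e^2=O(\Gamma^22^L)$.

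Given $X_j$, let $s_j$ be the largest value of $(\sum_{X_j}e^2)^{1/2}$, and put $\ell=\sqrt{\log n}$. Apply Banaszczyk's theorem to $w_x=(\Phi(x),1_{\{x\}})\in\ell_2\oplus\mathbb R^{X_j}$, with test vectors $(c,e)$ and $(0,e^2)$. Let $X_{j+1}$ consist of the points with sign $+1$. Then
$$\bigl|\,2|R\cap X_{j+1}|-|R\cap X_j|\,\bigr|=O(\ell(\Gamma+s_j)),\qquad s_{j+1}^2\le\tfrac12s_j^2+O(\ell\Gamma s_j).$$
The second bound gives $s_{j+1}\le s_j/\sqrt2+O(\ell\Gamma)$, so $s_j=O(\ell\Gamma2^{(L-j)/2})$ for $j\le L$. Summing the first bound with weights $2^j/n$ gives
$$\bigl|\,|R\cap X_L|/N-\mu(R)\bigr|=O(\ell^2\Gamma/N).$$
The case $R=\mathbb R^d$ lets us replace $N$ by $|X_L|$. ∎

## 4 Sampling for Ranges of Rank One

Here we adapt the canonical subsets used by Phillips [20]. Our canonical subsets are connected components of preimages of boxes.

**Theorem 7.** *If $\mathcal A$ has rank at most one, then every absolutely continuous distribution has an $\varepsilon$-approximation of size $O(\frac1\varepsilon\log^{2m}\frac1\varepsilon)$, where $m$ depends only on $\mathcal A$.*

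*Proof.* We have $\dim\Sigma(\mathcal A)\le d$. So outside a closed, nowhere dense semialgebraic set $Z\subset\mathbb R^d$, the set $\Sigma(\mathcal A)$ is locally a finite disjoint union of graphs of analytic vector fields. At most one germ of a hypersurface through $x$ is orthogonal to a given field. Hence finitely many smooth germs of boundaries pass through each $x\notin Z$.

Consider the pairs $(x,F)$ where $x\notin Z$ and $F$ is an irreducible polynomial of norm one that vanishes on such a germ at $x$. These polynomials have bounded degree, and a germ determines $F$ up to sign. So the pairs form a semialgebraic set of dimension at most $d$. Each $F$ occurs with a $(d-1)$-dimensional set of points. The polynomials therefore form a set of dimension at most one, and we can index them semialgebraically as $F_t$, with $t$ in a subset of $(0,1)$.

The set $\{(x,t):F_t(x)=0\}$ has dimension at most $d$. After enlarging $Z$, its points over $x\notin Z$ are listed by a continuous semialgebraic map $\rho=(\rho_1,\dots,\rho_m)$, padded with zeros. For each range $R$ there are $O(1)$ indices $t_j$ with
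$$\partial R\setminus Z\subset\bigcup_{i,j}\{\rho_i=t_j\}.$$

Let $X$ be a random sample of $n=O(\varepsilon^{-3})$ points that is an $\varepsilon/2$-approximation. Almost surely it avoids $Z$, and each algebraic hypersurface of bounded degree contains $O(1)$ of its points.

For each $i$, the values $\rho_i(X)$ cut the line into points and open intervals. A balanced binary tree on these pieces defines canonical intervals. A *canonical subset* is a connected component of $\rho^{-1}(J_1\times\dots\times J_m)$, where the $J_i$ are canonical intervals. Each preimage has $O(1)$ components, and each point lies in $O(\log^mn)$ canonical subsets.

Given $R$, the pieces that contain no $t_j$ form $O(\log n)$ disjoint canonical intervals in each coordinate. The resulting canonical subsets cover all but $O(1)$ points of $X$. Let $R^\circ$ be the set of points near which $R$ has full measure. These canonical subsets are connected and miss $\partial R$, so each lies inside or outside $R^\circ$. Also, $R\triangle R^\circ$ lies in a hypersurface of bounded degree. Thus $R\cap X$ is, up to $O(1)$ points, a disjoint union of $O(\log^mn)$ canonical subsets.

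The Beck–Fiala theorem [5] says that a set system of maximum degree $\Delta$ has discrepancy below $2\Delta$. So every subset of $X$ has discrepancy $O(\log^{2m}n)$ for $\mathcal A$. Halve as in Lemma 6 until a large constant times $\frac1\varepsilon\log^{2m}n$ points remain. ∎

## 5 Sampling for Ranges of Any Rank

Let $k\ge1$ and $I=[0,1]^d$. For a Borel set $P$ and a real $N>0$, define
$$\operatorname{cost}_{\mathcal A}(P,N)=\inf_\Phi\ \sup_{R\in\mathcal A}\ \inf_c\ \Bigl(\|c\|_2+\sqrt N\,\|1_R-\langle c,\Phi\rangle\|_{L^2(P)}\Bigr),$$
where $\Phi$ ranges over dictionaries and the measure is Lebesgue measure. Fix $\theta$ with $\frac{k-1}{2k}<\theta<\frac12$, and put
$$\kappa=\theta-\frac{k-1}{2k},\qquad\gamma=\frac\kappa{2k}.$$

We will show that $\operatorname{cost}_{\mathcal A}(I,N)=O(N^\theta)$. The plan is to cover the boundary of a range by thin planks and recurse inside each plank. The planks have the shape used by Seeger, Sogge and Stein for Fourier integral operators [21]. Singular parts of the boundary are removed at rapidly decreasing scales, an idea familiar from multilevel partitions [17]. Compactness organizes the recursion.

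### 5.1 Sheared boxes

The recursion must not increase the complexity of the ranges. Consider *triangular* polynomial maps
$$J(x)_i=\tau_ix_i+a_i(x_1,\dots,x_{i-1}),\qquad\tau_i>0 .$$
We call $J(I)$ a *sheared box*. Give $x_j$ the weight $m^{j-1}$, and let $\mathcal J_m$ be the set of triangular maps in which each $a_i$ has weighted degree at most $m^{i-1}$.

The set $\mathcal J_m$ contains all triangular maps of degree at most $m$, has finitely many parameters, and is closed under composition. Its members are diffeomorphisms with constant Jacobian, and $J^{-1}\mathcal A$ has the same rank as $\mathcal A$.

The next lemma, in the spirit of Yomdin's parametrizations [28], is proved in Appendix A. The important point is that $m$ does not depend on the family being covered.

**Lemma 8.** *There is $m=m(d,\gamma)$ with the following property. For every definable family of sets $P\subset I$ there is a constant $C$ such that each member of volume at most $v\le1$ is covered by at most $Cv^{-\gamma}$ sheared boxes of degree at most $m$ and volume at most $Cv$.*

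Fix this $m$, and let
$$D(N)=\sup_{J\in\mathcal J_m}\operatorname{cost}_{J^{-1}\mathcal A}(I,N).$$
Taking $c=0$ shows that $D(N)\le\sqrt N$.

### 5.2 Bounding the cost

**Theorem 9.** $D(N)=O(N^\theta)$.

*Proof.* Suppose not. Then the finite numbers $\sup_{0<N\le n}D(N)/N^\theta$ tend to infinity. Taking near maximizers gives numbers $N_n$, numbers $\Gamma_n\to\infty$, and families $\mathcal A_n=J_n^{-1}\mathcal A$ such that
$$\operatorname{cost}_{\mathcal A_n}(I,N_n)\ge\Gamma_n/2,\qquad D(\lambda N_n)\le\lambda^\theta\Gamma_n\quad(0<\lambda\le1).\tag{2}$$

By a change of variables, a sheared box of degree at most $m$ and volume $v$ has cost at most $D(vN)$ for $\mathcal A_n$ at parameter $N$. Cost is subadditive over covers, since we can assign each point to one covering set. So for $P$ as in Lemma 8,
$$\operatorname{cost}_{\mathcal A_n}(P,\lambda N_n)=O\bigl(v^{-\gamma}(\lambda v)^\theta\,\Gamma_n\bigr)\qquad(0<\lambda\le1).\tag{3}$$
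If $Cv>1$, this follows from $P\subset I$ instead. All implied constants in this proof are independent of $n$.

*Step 1: the charts.* The compact sets $\Sigma_n=\overline{\Sigma(\mathcal A_n)}\cap(I\times\mathbb S^{d-1})$ belong to one semialgebraic family, indexed by $\mathcal J_m$. Pass to a subsequence with Hausdorff limit $\Sigma$, which may be empty. By Lemmas 2 and 3, $\alpha\wedge(d\alpha)^k$ vanishes on $\Sigma$. Fix the countable set of charts given by Lemma 4.

*Step 2: the dictionary.* Take a chart $h$, a scale $\delta=4^{-\nu}$ with $\nu\ge1$, and a grid point $q_j\in Q\cap\sqrt\delta\,\mathbb Z^r$. Put
$$w_j(x)=\bigl(h(x,q_j)/\delta,\ \nabla_qh(x,q_j)/\sqrt\delta\bigr)\in\mathbb R^{r+1}.$$
A *plank* is the preimage in $U\cap I$ of a half-open unit lattice cube under $w_j$. The planks of one chart belong to a definable family and have volume $O(\delta^{1+r/2})$.

Apply (3) with $\lambda=\delta^{r/2}$. Since $r\le k-1$, we have $(r+1)\theta-r/2\ge\kappa$ and $\gamma(1+r/2)\le\kappa/2$. So each plank $P$ has a dictionary $\Phi_P$ in which every $R\in\mathcal A_n$ has an expansion $1_R=\langle c_P,\Phi_P\rangle+e_P$ on $P$ with
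$$\|c_P\|_2^2=O(\delta^{r+\kappa}\Gamma_n^2),\qquad N_n\|e_P\|_{L^2(P)}^2=O(\delta^{r/2+\kappa}\Gamma_n^2).\tag{4}$$

We also need the *Fourier dictionary* $(u_l)$ on a unit cube in $\mathbb R^s$. It consists of the sines and cosines of period two, with frequency $l$ scaled by a constant times $(1+|l|)^{-s}$. By periodic extension, each $C^s$ function $a$ is $\sum a_lu_l$ with $\sum a_l^2=O(\|a\|_{C^s}^2)$. If $a$ also depends on $x\in I$, integration by parts gives $\sum\|a_l\|_{C^d(I)}^2=O(\|a\|_{C^{d+2s}}^2)$.

Let $\Phi_n=(\varphi_i)$ consist of the following functions.

- The constant $\frac12$.
- A dictionary of cost at most $2\Gamma_n$ for $\mathcal A_n$ on $(I,N_n)$, multiplied by $\frac12$.
- For every chart, scale and plank $P$, the products of the members of $\Phi_P$ with the functions $u_l(w_j(x))$. These are extended by zero and multiplied by $c_h\delta^{r/4}/\nu$.

A point lies in $O(\delta^{-r/2})$ planks of one chart and scale. So $\Phi_n$ is a dictionary if the constants $c_h>0$ are small enough.

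We now allow the coefficients to be functions, and define
$$\|f\|_n=\inf_{c_i\in C^d(I)}\Bigl[\Bigl(\sum_i\|c_i\|_{C^d}^2\Bigr)^{1/2}+\sqrt{N_n}\,\Bigl\|f-\sum_ic_i\varphi_i\Bigr\|_{L^2(I)}\Bigr].$$
Expanding each $c_i$ gives constant coefficients in the dictionary $(u_l\varphi_i)$, at the loss of a constant factor. Hence (2) provides ranges $R_n\in\mathcal A_n$ with $\|1_{R_n}\|_n=\Omega(\Gamma_n)$.

Pass to a subsequence along which $\overline{\Lambda(R_n)}\cap(I\times\mathbb S^{d-1})$ converges to a set $\Lambda\subset\Sigma$. The form $\alpha$ vanishes on $\Lambda$. The sets $\partial R_n\cap I$ converge to the projection $S$ of $\Lambda$.

*Step 3: locating the cost.* Define a seminorm on $C^d(I)$ by
$$|a|_*=\limsup_n\|a\,1_{R_n}\|_n/\Gamma_n .$$
By construction,
$$0<|1|_*<\infty,\qquad|ab|_*=O(\|b\|_{C^d}\,|a|_*).\tag{5}$$
Let $E\subset I$ be the common zero set of all $a$ with $|a|_*=0$.

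If $a$ vanishes near $S$, then for large $n$ the function $a1_{R_n}$ agrees almost everywhere with a function of bounded $C^d$ norm. Since $\Gamma_n\to\infty$, we get $|a|_*=0$. Hence $E\subset S$.

**Claim A.** *If all derivatives of $a$ of order at most $d$ vanish on $E$, then $|a|_*=0$. In particular, $E\neq\emptyset$.*

First suppose that $a$ vanishes near $E$. By compactness there are finitely many $a_i$ with $|a_i|_*=0$ such that $b=\sum a_i^2$ is positive on the support of $a$. Then $a=(a/b)b$ has seminorm zero by (5).

In general, multiply $a$ by a cutoff that is zero within distance $\sigma$ of $E$, is one beyond distance $2\sigma$, and has $j$th derivatives $O(\sigma^{-j})$. By Taylor's theorem the products converge to $a$ in $C^d$ as $\sigma\to0$. The seminorm is continuous by (5), which proves Claim A.

*Step 4: removing a point of $E$.*

**Claim B.** *There are a point $x_0\in E$ and functions $A_\delta\in C^d(I)$, for small $\delta=4^{-\nu}$, such that $A_\delta=1$ on a fixed neighborhood of $x_0$ in $E$, and $|A_\delta|_*\to0$.*

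By Lemma 4 and Baire's theorem, some enveloped manifold $M$ contains a nonempty relatively open subset of $E$. Choose such an $M$ of least dimension. Shrink it so that it is a definable analytic graph over an open cube, and (1) holds on all of it for a single $G$.

A nowhere dense definable subset of $M$ is a finite union of enveloped manifolds of lower dimension. By Baire's theorem and minimality, it contains no nonempty open subset of $E$. We may therefore discard any such subset and pass to a neighborhood of a remaining point of $E$.

Doing so once, we may assume that the number $\beta$ of Lemma 5 is the same at all points $(x,q(x))$ with $x\in M$. Take $x_0\in E$ near which $E\subset M$. Take a cube $Q'\subset\operatorname{int}Q$ from Lemma 5 at $(x_0,q(x_0))$, and let $Q''$ be the concentric cube of half the side. Shrink $M$ so that $q(x)\in\operatorname{int}Q''$. With $\psi(w)=\max(0,1-|w|^2)^{3d+1}$, define
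$$W_\delta(x)=\delta^{-r/2}\int_{Q''}\psi\bigl(G(x,q)/\delta,\ \nabla_qG(x,q)/\sqrt\delta\bigr)\,dq .$$

This function is definable in $(x,\delta)$ by [10]. The lower bound in Lemma 5 shows that $b_\delta(x)=\delta^{-\beta}/W_\delta(x)$ is bounded as $\delta\to0$, for each $x\in M$. By Lemma 1, after moving $x_0$ slightly within $E$, the functions $b_\delta$ are uniformly bounded in $C^d$ near $x_0$ on $M$. Extend them off the graph $M$ with the same bounds.

Let $\zeta$ be a smooth cutoff that equals one near $x_0$. Choose its support so small that these bounds and the upper bound of Lemma 5 hold on it. Put
$$A_\delta=\delta^\beta\,(\zeta b_\delta)(\zeta W_\delta).$$
This function equals one on $E$ near $x_0$. By (5), it remains to prove
$$|\zeta W_\delta|_*=O(\nu\,\delta^{\kappa/2-\beta}).\tag{6}$$

Split the integral along the grid cubes $q_j+[0,\sqrt\delta)^r$, and write $\zeta W_\delta=\sum_ja_j$ accordingly. Put
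$$(w^0,w')=w_j(x)-\bigl(g(q_j)/\delta,\ \nabla g(q_j)/\sqrt\delta\bigr).$$
For $q=q_j+\sqrt\delta\,v$, Taylor's formula gives
$$G/\delta=w^0+w'\cdot v+\rho_0(x,v),\qquad\nabla_qG/\sqrt\delta=w'+\rho_1(x,v).$$
Here $\rho_0$, $\rho_1$ and their derivatives in $x$ are bounded uniformly in $j$ and $\delta$. This has three consequences.

1. The function $a_j$ is supported on $O(1)$ planks of $q_j$. So $O(\delta^{-r/2})$ planks are used in total.
2. We have $a_j(x)=\tilde a_j(w_j(x),x)$ with $\tilde a_j$ uniformly bounded in $C^{3d}$. So on each of these planks, $a_j=\sum_la_{jl}(x)u_l(w_j(x))$ with $\sum_l\|a_{jl}\|_{C^d}^2=O(1)$.
3. If $a_j(x)\ne0$, then $G=O(\delta)$ and $\nabla_qG=O(\sqrt\delta)$ on the whole grid cube of $q_j$. By Lemma 5, this happens for $O(\delta^{-2\beta})$ indices $j$ at each $x$.

On each plank $P$ that is used, multiply the expansion (4) of $1_{R_n}$ by the corresponding $a_j$. Adding the results gives an expansion of $\zeta W_\delta1_{R_n}$ in $\Phi_n$. By 1 and 2, the squared norm of its coefficients is
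$$O\bigl(\delta^{-r/2}\cdot\nu^2\delta^{-r/2}\cdot\delta^{r+\kappa}\Gamma_n^2\bigr)=O(\nu^2\delta^\kappa\Gamma_n^2).$$
By 3 and the Cauchy–Schwarz inequality, its error $e$ satisfies
$$N_n\|e\|_2^2=O\Bigl(\delta^{-2\beta}\sum_PN_n\|e_P\|_2^2\Bigr)=O(\delta^{\kappa-2\beta}\Gamma_n^2).$$
This proves (6) and Claim B.

*Step 5: the contradiction.* Take a smooth function $a$ with $a(x_0)\ne0$, supported so close to $x_0$ that $A_\delta=1$ on $E\cap\operatorname{supp}a$. For any fixed $b\in C^d(I)$, (5) and Claim B give
$$|b|_*\le|b(1-A_\delta)|_*+o(1)\qquad(\delta\to0).$$
Apply this $d+1$ times, choosing each scale after the previous ones. For every $\sigma>0$ we obtain
$$|a|_*\le\bigl|a(1-A_{\delta_1})\cdots(1-A_{\delta_{d+1}})\bigr|_*+\sigma .$$
All derivatives of the product of order at most $d$ vanish on $E$, so its seminorm is zero by Claim A. Hence $|a|_*=0$, which contradicts $x_0\in E$. ∎

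**Theorem 10.** *Let $\mathcal A$ have rank $k\ge1$, and let $\eta>0$. Every $H$-bounded terrain has an $\varepsilon$-approximation of size*
$$O\Bigl(H^{\frac{k-1}{k+1}+\eta}\,(1/\varepsilon)^{\frac{2k}{k+1}+\eta}\Bigr),$$
*where the constant depends only on $\mathcal A$ and $\eta$.*

*Proof.* The base is $J(I)$ for some $J\in\mathcal J_m$, and the pullback of $\mu$ has density at most $H$ on $I$. Theorem 9, applied at $HN$, gives the hypothesis of Lemma 6 with $\Gamma=O((HN)^\theta)$. So $O(N)$ points achieve error $O(H^\theta N^{\theta-1}\log N)$. Take $\theta$ close to $\frac{k-1}{2k}$ and solve for $N$. ∎

**Remark.** The proof does not give an explicit constant. The points can still be found in randomized time polynomial in $H/\varepsilon$, given samples from $\mu$ and exact real arithmetic. Lemma 6 needs the expansions only on $X_0$, where finding them is a semidefinite program of polynomial size. The Gram–Schmidt walk [4] then supplies the signs.

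## 6 Terrains That Need Many Points

We first find a chart inside the family itself.

**Lemma 11.** *If $\mathcal A$ has rank $k\ge1$, there is a chart $h$ with $r=k-1$, defined on $B\times Q$ with center $(x_0,q_0)$, that has the following property. For all $(t,q)$ near $(h(x_0,q_0),q_0)$, some range agrees almost everywhere on $B$ with $\{x:h(x,q)<t\}$ or with its complement.*

*Proof.* Work over an analytic cell $Y$ of the parameter space. Outside a closed semialgebraic set $W$ of codimension at least two, the topological boundary of $\{(x,y):x\in R_y\}$ in $\mathbb R^d\times Y$ is an analytic hypersurface, locally $\{F=0\}$. We may assume that on each of its components $\nabla_xF$ vanishes everywhere or nowhere.

The components of the first kind lie over a lower-dimensional subset of $Y$. So do the fibers of $W$ of dimension at least $d-1$. Remove these parameters and repeat the construction on them.

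After finitely many steps, the images of the maps $(x,y)\mapsto(x,\pm\nabla_xF/|\nabla_xF|)$ are dense in $\Sigma(\mathcal A)$. Here we use only the parts of the hypersurfaces across which membership changes. One of these maps therefore has rank $d+k-1$ on an open set.

On that set $\nabla_yF$ is not identically zero, since otherwise the hypersurface would be independent of $y$ and the rank would be $d-1$. So we can solve $F=0$ for one coordinate of $y$, as $t=h(x,y')$. The rank condition says that $\nabla_xh$ and the vectors $\partial_{y'_i}\nabla_xh$ span $k$ dimensions. Let $q$ consist of $k-1$ coordinates of $y'$ that realize this span, and fix the others. ∎

**Theorem 12.** *Let $\mathcal A$ have rank $k\ge1$. There is a cube $B$ such that, for every small $\varepsilon$, some terrain $f:B\to[1,3]$ requires $\Omega((1/\varepsilon)^{2k/(k+1)}/\log\frac1\varepsilon)$ points in any weighted $\varepsilon$-approximation. The points may lie anywhere in $\mathbb R^d$.*

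*Proof.* Take $h$ and a small cube $B$ from Lemma 11. Let $a:B\to[0,1]$ be a smooth, compactly supported function that equals one near $x_0$. The step function
$$\psi=\sum_{l=0}^k(-1)^l\binom kl1_{[l,l+1)}$$
has vanishing moments of order less than $k$. Let $(t_j,q_j)$ run over the $M=\Theta(\delta^{-k})$ points of a $\delta$-grid in a small fixed neighborhood of $(h(x_0,q_0),q_0)$. Put
$$\phi_j(x)=\psi\bigl((h(x,q_j)-t_j)/\delta\bigr).$$
Almost everywhere on $B$, each $\phi_j$ is a bounded combination of $O(1)$ indicators of ranges. Also $\int a\phi_j^2=\Theta(\delta)$, and $\sum_j\phi_j^2=O(M\delta)$ pointwise.

These functions are nearly orthogonal. Suppose $\rho=|q_i-q_j|>0$. Then $\int a\phi_i\phi_j=0$ unless $|t_i-t_j|=O(\rho)$. Because $h$ is a chart, the functions $h(x,q_i)$ and $(h(x,q_j)-h(x,q_i))/\rho$ are part of a coordinate system on $B$ with uniformly bounded derivatives. Integrating in the second coordinate and using the vanishing moments gives
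$$\int a\phi_i\phi_j=O\bigl(\delta(\delta/\rho)^{k+1}\bigr).$$
For fixed $i$, there are $O(2^{lk})$ nonzero entries with $\rho\le2^l\delta$. So the Gram matrix has absolute row sums $O(\delta)$, and
$$\sum_j\Bigl(\int ab\,\phi_j\Bigr)^2=O(\delta)\qquad\text{whenever }|b|\le1.\tag{7}$$

For $\sigma\in\{\pm1\}^M$, let
$$b_\sigma=\operatorname{sign}\sum_j\sigma_j\phi_j,\qquad f_\sigma=2+ab_\sigma,\qquad v_\sigma=\Bigl(\int ab_\sigma\phi_j\Bigr)_j .$$
For uniformly random $\sigma$, Khintchine's inequality gives
$$\mathbb E\langle\sigma,v_\sigma\rangle=\Omega\Bigl(\int a\,\bigl(\textstyle\sum_j\phi_j^2\bigr)^{1/2}\Bigr)=\Omega(\sqrt{M\delta}).\tag{8}$$

Suppose every $f_\sigma$ has a weighted $\varepsilon$-approximation with $N$ points. For each point, record its weight to within $\varepsilon/N$, and record which of the $O(M)$ ranges in use contain it. There are $O(M^d)$ membership patterns [22]. Also record $\int f_\sigma$ to within $\varepsilon$. There are $(MN/\varepsilon)^{O(N)}$ possible records, and a record determines each coordinate of $v_\sigma$ to within $O(\varepsilon)$.

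Choose one vector $v_\sigma$ for each record that occurs. These vectors have length $O(\sqrt\delta)$ by (7). The standard bound on the maximum of finitely many Rademacher sums gives
$$\mathbb E\langle\sigma,v_\sigma\rangle=O\Bigl(\varepsilon M+\sqrt{\delta N\log(MN/\varepsilon)}\Bigr).$$
Choose $\delta$ so that $\delta^{(k+1)/2}$ is a large constant times $\varepsilon$. Then the first term is at most half of the lower bound (8). Hence $N\log(MN/\varepsilon)=\Omega(M)$, where $M=\Theta((1/\varepsilon)^{2k/(k+1)})$. ∎

By approximation in $L^1$, the terrain can be taken piecewise linear or smooth. Theorems 7, 10 and 12 together give the classification.

**Corollary 13.** *Fix $H\ge3$ and a semialgebraic family of rank $k$. All $H$-bounded terrains have $\varepsilon$-approximations of size $O(\frac1\varepsilon\operatorname{polylog}\frac1\varepsilon)$ if and only if $k\le1$. For $k\ge1$, the worst-case size is $(1/\varepsilon)^{2k/(k+1)+o(1)}$, with or without weights.*

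## 7 Applications

The translates of a fixed set have rank one more than the dimension of its set of unit normals. Boolean combinations of a bounded number of ranges do not increase the rank. These two facts make many exponents easy to find.

### 7.1 Space-time ranges

An outbreak that starts at $(p_0,t_0)$ and spreads at unit speed occupies the cone $\{(p,t):|p-p_0|\le t-t_0\}\subset\mathbb R^3$. Its normals form a one-dimensional set, so the rank is $2$. The optimal size is therefore $(1/\varepsilon)^{4/3+o(1)}$, where the general bound gives $(1/\varepsilon)^{3/2}$. The exponent stays $4/3$ for cones cut off at a query time, and for unions of boundedly many cones.

### 7.2 Curves, lines and matrices

In each example below, the objects are drawn from a bounded density on a box of coefficients, and the ranges are translates of one set.

| Objects and ranges | $d$ | Normals | Rank | General exponent | Optimal exponent |
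|---|---|---|---|---|---|
| Polynomials of degree less than $d$ that lie above a query polynomial on $[0,1]$ | $\ge3$ | $(1,q,\dots,q^{d-1})$ | $2$ | $\frac{2d}{d+1}$ | $\frac43$ |
| Lines in $\mathbb R^3$ that pass above a query line | $4$ | $2\times2$ matrices of rank one | $3$ | $\frac85$ | $\frac32$ |
| Symmetric $s\times s$ matrices $X$ with $X\succeq Y$ | $\frac{s(s+1)}2$ | $vv^T$ | $s$ | $\frac{2d}{d+1}$ | $\frac{2s}{s+1}$ |

In the first row the exponent does not depend on the dimension.

### 7.3 Normal distributions

The proof of Theorem 10 allows the base to be any triangular affine image of a cube. A nondegenerate normal distribution is a triangular affine image of the standard one. Truncating the standard one to a cube of side $O(\sqrt{\log(1/\varepsilon)})$ loses mass at most $\varepsilon/2$ and gives $H=O(\log^{d/2}\frac1\varepsilon)$.

So for every family of rank $k\ge1$, each such distribution has an $\varepsilon$-approximation of size at most $(1/\varepsilon)^{2k/(k+1)+o(1)}$. The bound is uniform in the mean and covariance. Phillips [20] treated normal distributions for rectangles.

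# APPENDIX

## A Two Lemmas on Definable Families

### A.1 Proof of Lemma 1

By cell decomposition, a generic point has a neighborhood $U'$ such that $f$ is $C^m$ on some $U'\times(0,t_0)$. Choose definable functions $t(u)>0$ and $C(u)$ with $|f(u,t)|\le C(u)$ for $t<t(u)$. They are continuous outside a nowhere dense set, so the bound is locally uniform there.

By monotonicity, $\partial_if(u,t)$ has a limit in $[-\infty,\infty]$ as $t\to0$. Suppose the limit is $+\infty$ on an open set. The same choice argument gives a box on which $\partial_if>0$ and $f$ is uniformly bounded for all small $t$. Fatou's lemma on a segment in direction $i$ then gives a contradiction. The limit $-\infty$ is excluded in the same way.

So each $\partial_if$ satisfies the hypothesis outside a nowhere dense definable set. Repeating the argument bounds all derivatives of order at most $m$. ∎

### A.2 Proof of Lemma 8

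We prove a stronger statement by induction on $d$, for every $\gamma>0$. Suppose the sets $P$ carry a uniformly bounded definable family of maps $f:P\to\mathbb R^s$. We claim that for each $\eta\in(0,1]$, the set $P$ is covered by $O(\eta^{-\gamma})$ sheared boxes of degree at most $m(d,\gamma)$, each of one of two kinds.

- A *small* box has volume $O(\eta)$.
- A *good* box lies in $P$, and on it $f$ is within $O(\eta)$ of a polynomial map of degree at most $m(d,\gamma)$.

Taking $\eta=v$ gives the lemma. The case $d=0$ is trivial. We may assume that $\eta$ is small, since otherwise $I$ is a small box.

Let $\ell=\lceil4/\gamma\rceil$ and $\lambda=\eta^{1/\ell}/10$. Uniformly in the family, decompose $P$ into graphs $x_d=c(x')$ and bands $c(x')<x_d<c'(x')$ over sets $P'\subset[0,1]^{d-1}$. We can arrange that on each band $f$ is $C^{\ell+1}$, and each component of $\partial_d^jf$ has constant sign for $j\le\ell+1$.

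Monotonicity and the mean value theorem then give $\partial_d^jf=O(\rho^{-j})$ for $j\le\ell$. Here $\rho$ is the distance from $x_d$ to the nearer end of the band.

Below, we always apply the induction hypothesis with accuracy $\eta^3$ and exponent $\gamma/6$. Each application gives $O(\eta^{-\gamma/2})$ base boxes $B'$. A small base box is lifted to the small box $B'\times[0,1]$.

To cover the points within vertical distance $\eta$ of a graph $c$, apply the hypothesis to $(P',c)$. A good base box with polynomial $\tilde c$ is lifted to the small box $|x_d-\tilde c(x')|\le2\eta$.

By symmetry, it remains to cover the points of a band that are nearer to $c$ than to $c'$ and have $\rho\ge\eta$. Each has $t\le\rho\le(1+\lambda)t$ for some power $t\ge\eta/2$ of $1+\lambda$. There are $O(\lambda^{-1}\log\frac1\eta)=O(\eta^{-\gamma/2})$ such values of $t$.

For each $t$, apply the hypothesis to the set $\{x'\in P':c'-c\ge2t\}$, with the bounded functions
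$$c(x')\qquad\text{and}\qquad t^j\,\partial_d^jf(x',c(x')+t)/j!\quad(j<\ell).$$
These form a single definable family, with $t$ as an extra parameter. Lift each good base box to
$$\{x:\ x'\in B',\ |x_d-\tilde c(x')-t|\le2\lambda t\}.$$

We have $|\tilde c-c|=O(\eta^3)\le\lambda t$. So this sheared box covers the required points over $B'$ and lies inside the band. On it, the Taylor expansion of $f$ in $x_d$ about $c(x')+t$ has remainder $O(\lambda^\ell)=O(\eta)$. Replacing $c$ and the Taylor coefficients by their polynomial approximations adds error $O(\eta^3/t)=O(\eta)$. So the box is good.

The degree increases by a factor of at most $\ell$, and the total number of boxes is $O(\eta^{-\gamma})$. ∎

## B Proof of Lemma 5

By the Morse lemma with parameters, there are coordinates $(v,w)\in\mathbb R^{r-c}\times\mathbb R^c$ for $q$, depending smoothly on $x$, in which $G$ is a nondegenerate quadratic form in $v$ plus a function $f(x,w)$. Moreover, $f(x_0,w)=K(w)+O(|w|^4)$. The condition on the gradient forces $|v|=O(\sqrt\delta)$.

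Constant factors in $\delta$ do not matter. It therefore suffices to prove
$$\operatorname{vol}\{w:|w|\le\delta^{1/4},\ |K(w)|\le\delta\}=\Omega(\delta^{c/2-\beta}),\tag{9}$$
and, in a small ball and uniformly for $x$ near $x_0$,
$$\operatorname{vol}\{w:|f(x,w)|\le\delta\}=O(\delta^{c/2-2\beta}).\tag{10}$$
Indeed, on the set in (9) we have $f(x_0,w)=O(\delta)$ and $\nabla_wf(x_0,w)=O(\sqrt\delta)$.

*Case $\tau=0$.* Here $K=0$. The volume in (9) has order $\delta^{c/4}$, and (10) asks only for $O(1)$.

*Case $\tau=1$.* Here $K$ is the cube of a nonzero linear form. The volume in (9) has order $\delta^{1/3+(c-1)/4}$, as required. In some direction the third derivative of $f$ is bounded away from zero. So the volume in (10) is $O(\delta^{1/3})$, which is better than the required $O(\delta^{1/6})$.

*Case $\tau\ge2$.* Choose a direction $e$ with $K(e)\ne0$. On each line parallel to $e$ that passes near the origin, $K$ has a real root near the origin. Hence $\{|w|\le1,\ |K(w)|\le s\}$ has volume $\Omega(s)$ for small $s$. By scaling, the volume in (9) is $\Omega(\delta^{(c+1)/4})$, as required.

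It remains to bound the volume in (10) by $O(\sqrt\delta)$. Choose unit vectors $e_1,\dots,e_L$ with $K(e_l)\ne0$ whose squares span the symmetric tensors. Near the base point, each $\partial_{e_l}^3f$ is bounded away from zero. Since $\tau\ge2$, two of the functions $\partial_{e_l}^2f$ have uniformly independent gradients in $w$. So if $\rho(w)=\max_l|\partial_{e_l}^2f|$, the set $\{\rho\le\sigma\}$ is covered by $O(\sigma^{2-c})$ balls of radius $\sigma$.

On a line in direction $e_l$, the function $\partial_{e_l}^2f$ is monotone. The points of the line where $|\partial_{e_l}^2f|\ge\sigma/2$ and $|f|\le\delta$ therefore have total length $O(\sqrt{\delta/\sigma})$. Integrating over such lines in each ball gives
$$\operatorname{vol}\{\sigma/2<\rho\le\sigma,\ |f|\le\delta\}=O\bigl(\sigma^{2-c}\cdot\sigma^{c-1}\sqrt{\delta/\sigma}\bigr)=O(\sqrt{\delta\sigma}).$$
The set $\{\rho=0\}$ is null. Summing over dyadic $\sigma=O(1)$ proves (10). ∎
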